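# Intermediate models of Magidor–Radin forcing of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the intermediate models of Magidor–Radin forcing for an arbitrary coherent sequence of normal measures. Each is generated by a closed subset of the generic club. This subset can be chosen canonically modulo finite sets, and it is generic for the same forcing restricted to a ground-model set of stems. Benhamou and Gitik had found generating subsets when $o(\kappa)<\kappa^+$, and had identified the corresponding forcings when $o(\kappa)<\kappa$. Our theorem removes both bounds, and so includes the Radin extensions in which $\kappa$ stays regular or measurable. The same proof determines the intermediate models of every tree Prikry forcing with normal measures.

## 1. Introduction

An *intermediate model* of a generic extension $V[G]$ is a transitive model $N$ of ZFC with $V\subseteq N\subseteq V[G]$. These are exactly the models $V[G\cap\mathbb A]$, where $\mathbb A\in V$ is a complete subalgebra of the Boolean completion of the forcing [Je, Lemma 15.43].

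### Previous results

Gitik, Kanovei and Koepke [GKK] proved that every intermediate model of a Prikry extension by a normal measure is generated by a subsequence of the Prikry sequence. Koepke, Räsch and Schlicht [KRS] showed that a certain tree Prikry forcing with distinct normal measures gives a minimal extension. Benhamou [B, §5] asked for all intermediate models of tree Prikry forcing.

In three papers, Benhamou and Gitik extended the theorem of [GKK] to the Magidor–Radin forcing $\mathbb M[\vec U]$ of a coherent sequence $\vec U$ with top cardinal $\kappa$. Write $o(\alpha)=o^{\vec U}(\alpha)$, and let $C$ be the generic club.

* [BG0] treats the case where all orders are below the first measurable cardinal of the sequence.
* [BG1] assumes $o(\alpha)<\alpha$ for $\alpha\le\kappa$. Then every intermediate model is generated by a subset of $C$, and is generic for a finite iteration of Magidor-like forcings.
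* [BG2] assumes $o(\alpha)<\alpha^+$ for $\alpha\in C\cup\{\kappa\}$. Then every intermediate model is generated by a subset of $C$.

The last result is also the strongest one for this forcing in the recent account [BTW, §1].

Two problems remained. The first is the case $o(\kappa)\ge\kappa^+$, where the separation of the measures by disjoint sets used in [BG2] is impossible. This case includes every nontrivial Radin forcing at $\kappa$ that keeps $\kappa$ regular. The second is to identify the forcings that produce the intermediate models, which [BG2] leaves open already for $o(\kappa)=\kappa$.

### New results

We solve both problems. The *stem* of a condition is the finite set of ordinals that it puts into the club.

**Theorem A.** *Let $\vec U$ be any coherent sequence of normal measures, and let $G\subseteq\mathbb M[\vec U]$ be generic, with generic club $C$. For every intermediate model $N$ there is a closed set $J\subseteq C$ such that:*

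1. *$N=V[J]$.*
2. *For some set of stems $Y\in V$, the set $J$ is $V$-generic for the poset of those conditions of $\mathbb M[\vec U]$ whose stem lies in $Y$. This poset has the Prikry property.*
3. *If $D\subseteq C$ and $D\in N$, then $D\setminus J$ is finite.*

*By (1) and (3), $J$ is unique modulo finite sets.*

**Corollary B.** *If $N_0\subsetneq N_1$ are intermediate models of such an extension, then some subset of $C$ of order type $\omega$ belongs to $N_1\setminus N_0$. Hence $V[G]$ contains no generic filter, over any intermediate model $N$, for an atomless $\sigma$-distributive forcing of $N$.*

We also answer the question of [B] for all trees of normal measures.

**Theorem C.** *Let $C$ be generic for tree Prikry forcing with normal measures $\langle U_t:t\in[\kappa]^{<\omega}\rangle$ on $\kappa$. Every intermediate model other than $V$ is generated by a subsequence of $C$ that is itself tree Prikry generic, for a tree of measures taken from among the $U_t$.*

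Some normality assumption is necessary: tree Prikry forcing with non-normal ultrafilters can add Cohen subsets of $\kappa$ [BG0, BGH]. We do not treat the versions of Radin forcing built from measure sequences, supercompact measures or extenders.

### The method

By the Prikry property, every stem decides every element of a given subalgebra $\mathbb A$. We read $C$ from left to right and record what each initial segment predicts about $\mathbb A$. Normality makes this record computable from $G\cap\mathbb A$. We take $J$ to be the set of points at which the prediction changes.

The main step, Lemma 5.1, shows that points outside $J$ have no delayed influence on $\mathbb A$. It glues all potential counterexamples into one element of $\mathbb A$, and this replaces the separation of measures.

Comparing stems by what they decide is in the spirit of the mixing technique of Prömel and Voigt [PV]. The diagonalizations in §3 are of a standard kind; compare [GKK, BG2]. Beyond general forcing theory, we use only the Prikry property of $\mathbb M[\vec U]$ and of tree Prikry forcing.

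## 2. Restricted Radin forcing

We work with a class of forcings that contains both examples and is closed under passing to intermediate models.

Fix an infinite cardinal $\kappa$. A *Radin system* is a sequence $\langle F_\delta:\delta\le\kappa\rangle$ such that for each $\delta$ one of the following holds:

* $F_\delta=\mathcal P(\delta)$, in which case we call $\delta$ *isolated*.
* $\delta$ is strongly inaccessible, $F_\delta$ is a proper $\delta$-complete normal filter on $\delta$ containing all final segments, and
$$Z\in F_\delta\ \Longrightarrow\ \{\alpha<\delta:Z\cap\alpha\in F_\alpha\}\in F_\delta.\tag{R}$$

Fix such a system. A set $E\subseteq\kappa+1$ is *large at* $a\subseteq\kappa+1$ if $E\cap\delta\in F_\delta$ for all $\delta\in a$. A set $O$ is *open* if it is large at $O$. Unions and finite intersections of open sets are open. So are the intervals $[0,\gamma)$, $[0,\gamma]$, $(\beta,\gamma)$ and $(\beta,\gamma]$. In particular, removing a point or an interval $(\beta,\gamma]$ from an open set leaves an open set.

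**Lemma 2.1.** *Let $a\subseteq\kappa+1$ be finite.*

(a) *If $E$ is large at $a$, there is an open $O$ with $a\subseteq O\subseteq a\cup E$.*

(b) *For $\beta<\kappa$, let $\mathcal E_\beta$ be a family of at most $2^{|\beta|+\aleph_0}$ sets, each large at $a$. Then the diagonal intersection*
$$\{\alpha\le\kappa:\alpha\in E\text{ for all }\beta<\alpha\text{ and }E\in\mathcal E_\beta\}$$
*is large at $a$.*

*Proof.* (a) For $\delta\in a$, put $Z_0=E\cap\delta$ and $Z_{n+1}=\{\alpha\in Z_n:Z_n\cap\alpha\in F_\alpha\}$. Each $Z_n$ is in $F_\delta$. Every $F_\alpha$ is closed under countable intersections, so $\{\delta\}\cup\bigcap_nZ_n$ is open. Take the union of these sets over $\delta\in a$.

(b) If $\delta\in a$ is not isolated and $\beta<\delta$, then $|\mathcal E_\beta|<\delta$. Apply completeness and normality of $F_\delta$. ∎

From now on a *stem* is a finite subset of $\kappa+1$ containing $\kappa$. For a nonempty set $X$ of stems, let
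$$\mathbb P_X=\{(s,O):s\in X,\ O\text{ is open},\ s\subseteq O\}.$$
The condition $(t,O')$ *extends* $(s,O)$ if $t\supseteq s$ and $O'\subseteq O$. The extension is *direct* if $t=s$. For $p=(s,O)$, write
$$[p]=[s,O]=\{t\in X:s\subseteq t\subseteq O\}.$$
The *generic set* of a generic filter is the union of the stems of its conditions. By our convention it contains $\kappa$.

**Lemma 2.2.** *Let $G\subseteq\mathbb P_X$ be generic, with generic set $C$.*

(a) *$G=\{(s,O)\in\mathbb P_X:s\subseteq C\subseteq O\}$. Thus $V[G]=V[C]$.*

(b) *If $0<\alpha<\kappa$ and $\alpha\notin C$, there are $\beta<\alpha$ and $(s,O)\in G$ with $O\cap(\beta,\alpha]=\emptyset$. Thus $C$ is closed in the order topology.*

(c) *If $\delta\in C$ is a nonzero limit ordinal and $Z\in F_\delta$, then $(C\cap\delta)\setminus Z$ is bounded in $\delta$.*

*Proof.* (a) The inclusion from left to right is clear. Suppose $s\subseteq C\subseteq O$. Every member of $G$ has an extension $(t,O')\in G$ with $s\subseteq t$, and then $(t,O\cap O')$ also extends $(s,O)$. So $(s,O)$ is compatible with every member of $G$, and hence lies in $G$.

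(b) Given $(s,O)$ with $\alpha\notin s$, choose $\beta<\alpha$ with $s\cap(\beta,\alpha]=\emptyset$ and remove $(\beta,\alpha]$ from $O$. The claim follows by density.

(c) Choose an open $O'$ with $\delta\in O'\subseteq Z\cup\{\delta\}$. Given $(s,O)$ with $\delta\in s$, choose $\beta<\delta$ with $s\cap(\beta,\delta)=\emptyset$, and intersect $O$ with $[0,\beta]\cup O'\cup(\delta,\kappa]$. Again use density. ∎

**Definition 2.3.** A nonempty set $X$ of stems is *admissible* if:

* $X$ is *closed*: for every stem $s\notin X$ there is an open $O\supseteq s$ such that no $t\in X$ satisfies $s\subseteq t\subseteq O$.
* $\mathbb P_X$ has the *Prikry property*: for every statement of the forcing language, every condition has a direct extension deciding it.

A *Radin set* is the generic set of a $V$-generic filter on $\mathbb P_X$, for some admissible $X\in V$.

(In topological terms, the sets $[p]$ generate the Pixley–Roy topology, and the admissible sets are the nonempty closed, extremally disconnected subspaces of the space of stems. We do not use this.)

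**Example 2.4.** For a coherent sequence $\vec U$, let $F_\delta=\bigcap_{i<o(\delta)}U(\delta,i)$, with $F_\delta=\mathcal P(\delta)$ when $o(\delta)=0$. By coherence, in the ultrapower by $U(\delta,i)$ the filter attached to $\delta$ includes $F_\delta$. This gives (R).

A condition of $\mathbb M[\vec U]$ consists of a stem $s=\{\kappa_1<\dots<\kappa_n=\kappa\}$ and sets $B_k\in F_{\kappa_k}$, each lying above the preceding points of $s$. Here $B_k=\emptyset$ if $o(\kappa_k)=0$. By Lemma 2.1(a), every condition has a direct extension in which all $B_k$ are open. Send such a condition to $(s,s\cup\bigcup_kB_k)$.

Let $X$ be the set of all stems. The map just defined is an order isomorphism onto a subset of $\mathbb P_X$ that contains a direct extension of every condition. Since $\mathbb M[\vec U]$ has the Prikry property [G; BG2, §2.1], $X$ is admissible. The same map shows that, for any $Y$, the forcing $\mathbb P_Y$ is equivalent to the poset of conditions of $\mathbb M[\vec U]$ with stem in $Y$.

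Theorem A is therefore a special case of the following.

**Main Theorem.** *Let $C$ be a Radin set.*

1. *Every intermediate model of $V[C]$ equals $V[J]$ for some Radin set $J\subseteq C$.*
2. *If $J\in V[C]$ is a Radin set, $D\subseteq C$ and $D\in V[J]$, then $D\setminus J$ is finite.*

*Consequently, $J\mapsto V[J]$ induces a bijection between the Radin sets $J\subseteq C$ in $V[C]$, taken modulo finite differences, and the intermediate models of $V[C]$.*

## 3. Consequences of normality

Fix an admissible $X$, and let $\mathbb B$ be the Boolean completion of $\mathbb P_X$. We regard conditions as elements of $\mathbb B$, with stronger conditions smaller, and generic filters as ultrafilters on $\mathbb B$.

For $t\in X$ and $b\in\mathbb B$, put
$$b(t)=1\iff (t,O)\Vdash b\text{ for some open }O\supseteq t,$$
and put $b(t)=0$ otherwise. Two conditions with the same stem have a common direct extension. Together with the Prikry property, this gives three facts that we use throughout.

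* For fixed $t$, the map $b\mapsto b(t)$ preserves finite Boolean operations. It need not preserve infinite ones.
* $p\Vdash b$ if and only if $b(t)=1$ for all $t\in[p]$.
* For all $t$ and $b$, there is an open $O\supseteq t$ such that $b$ is constant on $[t,O]$.

Relative to a fixed stem $a$, define the *truncations* of a stem $t\supseteq a$ by
$$t_{\le\beta}=(t\cap(\beta+1))\cup a,\qquad t_{<\beta}=(t\cap\beta)\cup a.$$
Thus $t_{\le\kappa}=t$. If $\alpha>0$, then $t_{<\alpha}=t_{\le\beta}$ for all sufficiently large $\beta<\alpha$. Let
$$\Sigma_\beta=\{r\cup a:r\subseteq\beta+1\text{ is finite}\}.$$
This set has size at most $|\beta|+\aleph_0$.

**Lemma 3.1 (locality).** *Let $p$ have stem $a$. For $\beta<\kappa$, let $R_\beta\subseteq\mathbb B$ have size at most $2^{|\beta|+\aleph_0}$. Then $p$ has a direct extension $q$ such that for all $t\in[q]$ and $\beta<\kappa$:*

(i) *$t_{\le\beta}\in[q]$, and $t_{\le0}=a$;*

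(ii) *$b(t)=b(t_{\le\beta})$ for all $b\in R_\beta$.*

*Both properties pass to direct extensions of $q$.*

*Proof.* For $s\in\Sigma_\beta\setminus X$, choose an open $O_s\supseteq s$ witnessing that $X$ is closed. For $s\in\Sigma_\beta\cap X$ and $b\in R_\beta$, choose an open $O_{s,b}\supseteq s$ with $b$ constant on $[s,O_{s,b}]$. Let $\mathcal E_\beta$ consist of these sets. They are all large at $a$.

Let $E$ be the diagonal intersection. By Lemma 2.1, $p$ has a direct extension $q=(a,O)$ with $O\subseteq a\cup(E\setminus\{0\})$.

Let $t\in[q]$. Clearly $t_{\le0}=a$. Put $s=t_{\le\beta}$. The points of $t\setminus s$ lie in $E$ and above $\beta$, so they belong to every member of $\mathcal E_\beta$. If $s\notin X$, then $s\subseteq t\subseteq O_s$ contradicts $t\in X$. Hence $s\in X$, and so $s\in[q]$. For $b\in R_\beta$ we have $t\in[s,O_{s,b}]$, so $b(t)=b(s)$. ∎

**Lemma 3.2 (one step).** *Let $q$ have stem $a$ and satisfy (i). For every $b\in\mathbb B$, the set*
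$$E_b=\{\alpha\le\kappa:b(t_{<\alpha})=b(t_{\le\alpha})\text{ for all }t\in[q]\}$$
*contains $a$ and is large at $a$.*

*Proof.* If $\alpha\notin t\setminus a$, the two truncations coincide. In particular $a\subseteq E_b$.

For $s\in[q]$, choose an open $O_s\supseteq s$ with $b$ constant on $[s,O_s]$. Let $E$ be the diagonal intersection of the families $\{O_s:s\in\Sigma_\beta\cap[q]\}$. Suppose $t\in[q]$ and $\alpha\in E\cap(t\setminus a)$. Then $\alpha>0$, and $s=t_{<\alpha}$ lies in $\Sigma_\beta\cap[q]$ for some $\beta<\alpha$. Hence $t_{\le\alpha}=s\cup\{\alpha\}\in[s,O_s]$, and $b(t_{\le\alpha})=b(s)$. So $E\subseteq E_b$. ∎

We can already prove the maximality clause. For Prikry and Magidor sequences, results of this kind appear in [B, §3] and [F].

**Proof of part (2) of the Main Theorem.** In this proof, let $\mathbb P_X$ be an admissible forcing for which $J$ is generic, with generic filter $G$. Suppose $D\setminus J$ is infinite. Let $\langle d_n:n<\omega\rangle\in V[J]$ list its first $\omega$ nonzero elements, and let $\delta=\sup_nd_n$. Then $\delta\in C$ by Lemma 2.2(b).

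Choose a name $\dot d$ for a function $\omega\to\kappa$ whose value is this sequence, and put $c_{n,\alpha}=[\![\dot d(n)=\alpha]\!]$. By density, some $q\in G$, say with stem $a$, satisfies Lemma 3.1 for the families $R_\alpha=\{c_{n,\alpha}:n<\omega\}$.

For $s\in X$ and $n<\omega$, at most one $\alpha$ has $c_{n,\alpha}(s)=1$. Call it $f(s,n)$ when it exists. The partial function $f$ belongs to $V$.

Fix $n$, and take an extension of $q$ in $G$, with stem $t$, that forces $\dot d(n)=d_n$. Since $t\subseteq J$, we have $d_n\notin t$. By locality,
$$1=c_{n,d_n}(t)=c_{n,d_n}(t_{\le d_n})=c_{n,d_n}(t_{<d_n}).$$
So $d_n=f(s,n)$ for some $\beta<d_n$ and $s\in\Sigma_\beta$.

On the other hand, Lemma 2.1(b) shows that
$$Z=\{\alpha<\delta:\text{there are no }\beta<\alpha,\ s\in\Sigma_\beta,\ n<\omega\text{ with }f(s,n)=\alpha\}$$
belongs to $F_\delta$. No $d_n$ lies in $Z$. This contradicts Lemma 2.2(c) for $C$. ∎

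## 4. The visible set of a subalgebra

In §§4–6 we fix an admissible $X$, a complete subalgebra $\mathbb A\subseteq\mathbb B$, and a condition $p$ with stem $a$. Truncations are taken relative to $a$. The name of the generic set is $\dot C$.

### Predictions

Fix $\beta<\kappa$. Each $b\in\mathbb A$ induces a function $s\mapsto b(s)$ from $\Sigma_\beta\cap X$ to $2$. Choose $R_\beta\subseteq\mathbb A$ containing exactly one representative of each function that occurs. Then $|R_\beta|\le2^{|\beta|+\aleph_0}$. Let $b^\beta\in R_\beta$ denote the representative of $b$.

Apply Lemma 3.1 to these families to obtain a direct extension $p_1$ of $p$. For $t\in[p_1]$, $b\in\mathbb A$ and $\beta<\kappa$,
$$b^\beta(t)=b^\beta(t_{\le\beta})=b(t_{\le\beta}).\tag{1}$$
So the prediction about $b$ made at time $\beta$ is expressed by an element $b^\beta$ of $\mathbb A$ itself.

For $\beta<\alpha<\kappa$, put
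$$e_{\beta,\alpha}=\bigwedge\{\,b^\gamma\leftrightarrow b^\beta:b\in\mathbb A,\ \beta\le\gamma\le\alpha\,\}\in\mathbb A.$$
This element says that no prediction changes on $[\beta,\alpha]$. For $\alpha\le\kappa$, define $j_\alpha\in\mathbb A$ by
$$j_\alpha=\begin{cases}1&\text{if }\alpha\in a,\\ 0&\text{if }\alpha=0\notin a,\\ \neg\bigvee_{\beta<\alpha}e_{\beta,\alpha}&\text{otherwise.}\end{cases}$$
Let $\dot J$ be the name for a subset of $\kappa+1$ with $[\![\alpha\in\dot J]\!]=j_\alpha$. If $\beta<\gamma\le\alpha$, then $e_{\beta,\alpha}\le e_{\beta,\gamma}$. Therefore
$$e_{\beta,\alpha}\Vdash\dot J\cap(\beta,\alpha]\subseteq a.\tag{2}$$

**Lemma 4.1.** $p_1\Vdash a\subseteq\dot J\subseteq\dot C$.

*Proof.* The first inclusion holds by definition. Let $G\ni p_1$ be generic, and suppose $\alpha\le\kappa$ is not in $C$. Then $\alpha\notin a$. If $\alpha=0$, then $j_\alpha=0$.

Otherwise, Lemma 2.2(b) gives $\beta<\alpha$ and an extension $q=(s,O)\in G$ of $p_1$ with $O\cap(\beta,\alpha]=\emptyset$. For $t\in[q]$ and $\gamma\in[\beta,\alpha]$ we have $t_{\le\gamma}=t_{\le\beta}$. By (1), $b^\gamma(t)=b^\beta(t)$ for all $b\in\mathbb A$. So $q$ forces each $b^\gamma\leftrightarrow b^\beta$, and hence forces $e_{\beta,\alpha}$. Thus $q\Vdash\alpha\notin\dot J$. ∎

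### Clean stems

Apply Lemma 3.1 again, to $p_1$ and the families $\{j_\alpha\}\cup\{e_{\beta,\alpha}:\beta<\alpha\}$ for $\alpha<\kappa$. We obtain a direct extension $p_2=(a,O_2)$ such that for $t\in[p_2]$,
$$j_\alpha(t)=j_\alpha(t_{\le\alpha}),\qquad e_{\beta,\alpha}(t)=e_{\beta,\alpha}(t_{\le\alpha}).\tag{3}$$
From now on, $E_b$ denotes the set of Lemma 3.2 for $q=p_2$.

The *visible part* of $t\in[p_2]$ is
$$v(t)=\{\alpha\le\kappa:j_\alpha(t)=1\}.$$
We have $a\subseteq v(t)\subseteq t$. Indeed, if $\alpha\notin t$, then $(t,O_2\setminus\{\alpha\})$ forces $\alpha\notin\dot J$ by Lemma 4.1.

A point $\alpha\in t$ is *settled in $t$* if $j_\alpha(t)=1$, or if $e_{\beta,\alpha}(t)=1$ for some $\beta<\alpha$. This can fail, because evaluation at $t$ need not preserve infinite joins. Points of $a$ are always settled. By (3), whether $\alpha$ is settled in $t$ depends only on $t_{\le\alpha}$.

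A stem $t$ is *clean* if $t\in[p_2]$ and every point of $t$ is settled in $t$.

**Lemma 4.2.** *If $q$ extends $p_2$, then $[q]$ contains a clean stem.*

*Proof.* Suppose not. Every $t\in[q]$ then has a largest unsettled point. Choose $t\in[q]$ for which this point $\alpha$ is least. Then $\alpha\notin a$, so $0<\alpha<\kappa$. Also $j_\alpha(t)=0$.

For each $\xi\in t$ above $\alpha$, choose $w_\xi$ of the form $j_\xi$ or $e_{\beta,\xi}$ with $w_\xi(t)=1$. Take an extension $r$ of $q$ with stem $t$ that forces $\neg j_\alpha$ and the finitely many $w_\xi$. By Lemma 3.1(i), applied with $t$ in place of $a$, we may also assume that
$$u\in[r]\ \Longrightarrow\ (u\cap(\alpha+1))\cup t\in[r].$$

Since $r\Vdash\bigvee_{\beta<\alpha}e_{\beta,\alpha}$, there are $u\in[r]$ and $\beta<\alpha$ with $e_{\beta,\alpha}(u)=1$. Put
$$t'=(u\cap(\alpha+1))\cup t\in[r]\subseteq[q].$$
Then $t'_{\le\alpha}=u_{\le\alpha}$, so $\alpha$ is settled in $t'$. The points of $t'$ above $\alpha$ are those of $t$, and they are settled in $t'$ because $w_\xi(t')=1$. So every unsettled point of $t'$ lies below $\alpha$. This contradicts the choice of $t$. ∎

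**Lemma 4.3.** *Let $t$ be clean.*

(a) *For $\delta\le\kappa$, the stem $t_{\le\delta}$ is clean and $v(t_{\le\delta})=(v(t)\cap(\delta+1))\cup a$.*

(b) *If $O\supseteq v(t)$ is open, then $[\![v(t)\subseteq\dot J\subseteq O]\!]$ has value $1$ at $t$.*

(c) *If $b\in\mathbb A$, $\beta<\delta\le\kappa$ and $v(t)\cap(\beta,\delta]\subseteq E_b$, then $b(t_{\le\delta})=b(t_{\le\beta})$.*

*Proof.* (a) For $\alpha\le\delta$ we have $(t_{\le\delta})_{\le\alpha}=t_{\le\alpha}$, so (3) applies. The points of $t_{\le\delta}$ above $\delta$ belong to $a$.

(b) For each $\alpha\in t\setminus v(t)$, choose $\beta_\alpha<\alpha$ with $e_{\beta_\alpha,\alpha}(t)=1$. The set
$$O'=O\cup\bigcup_{\alpha\in t\setminus v(t)}(\beta_\alpha,\alpha]$$
is open and contains $t$. Some direct extension of $(t,O'\cap O_2)$ forces all these $e_{\beta_\alpha,\alpha}$, and all $j_\alpha$ with $\alpha\in v(t)$. By Lemma 4.1 it forces $v(t)\subseteq\dot J\subseteq O'$. By (2) it forces $\dot J\cap(\beta_\alpha,\alpha]\subseteq a\subseteq O$ for each $\alpha\in t\setminus v(t)$. Hence it forces $\dot J\subseteq O$.

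(c) We pass from $t_{\le\beta}$ to $t_{\le\delta}$ through the finitely many points $\alpha\in t\cap(\beta,\delta]$. It suffices to show $b(t_{<\alpha})=b(t_{\le\alpha})$ for each of them.

If $\alpha\in v(t)$, this holds because $\alpha\in E_b$. Otherwise $e_{\eta,\alpha}(t)=1$ for some $\eta<\alpha$. Choose $\gamma\in[\eta,\alpha)$ with $t_{\le\gamma}=t_{<\alpha}$. Since $e_{\eta,\alpha}\le(b^\gamma\leftrightarrow b^\alpha)$, equation (1) gives
$$b(t_{<\alpha})=b^\gamma(t)=b^\alpha(t)=b(t_{\le\alpha}).\qquad∎$$

## 5. The visible part decides the subalgebra

An invisible point of a clean stem does not change the prediction when it is added. We must also rule out that it affects how the prediction changes at a later visible point.

For $\beta<\delta\le\kappa$, call $\delta$ *$\beta$-good* if for every $b\in\mathbb A$ there are $c\in\mathbb A$ and $Z\in F_\delta$ such that every clean $t$ satisfies
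$$\delta\in v(t)\ \text{ and }\ v(t)\cap(\beta,\delta)\subseteq Z\quad\Longrightarrow\quad b(t_{\le\delta})=c(t_{\le\beta}).\tag{4}$$
The hypothesis of (4) places no restriction on the invisible points of $t$.

**Lemma 5.1.** *There is a direct extension $p^*=(a,O^*)$ of $p_2$ such that every $\delta\in O^*$ is $\beta$-good for all $\beta<\delta$.*

*Proof.* Fix $\beta<\kappa$. Let $S$ be the set of $\delta\in(\beta,\kappa]$ that are not $\beta$-good. For each $\delta\in S$, choose $b_\delta\in\mathbb A$ for which no pair $c,Z$ works. The elements
$$m_\delta=[\![\delta=\min(\dot J\cap S)]\!]=j_\delta\wedge\bigwedge_{\xi\in S\cap\delta}\neg j_\xi\qquad(\delta\in S)$$
are pairwise disjoint and belong to $\mathbb A$. Put
$$c=\bigvee_{\delta\in S}(m_\delta\wedge b_\delta)\in\mathbb A.$$
Then $m_\delta\le(c\leftrightarrow b_\delta)$ for all $\delta\in S$. By Lemmas 3.2 and 2.1(a), choose an open $Q_\beta$ with $a\subseteq Q_\beta\subseteq E_c$.

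We claim that $Q_\beta\cap S=\emptyset$. Suppose not. Let $\delta=\min(Q_\beta\cap S)$ and $Z=Q_\beta\cap\delta$. Since $Q_\beta$ is open, $Z\in F_\delta$.

Let $t$ be clean, with $\delta\in v(t)$ and $v(t)\cap(\beta,\delta)\subseteq Z$. Put $u=t_{\le\delta}$ and $O=[0,\beta]\cup Q_\beta$. By Lemma 4.3(a), $u$ is clean and $\delta\in v(u)\subseteq O$. The set $O$ is open, and $\delta=\min(O\cap S)$. Therefore
$$[\![v(u)\subseteq\dot J\subseteq O]\!]\le m_\delta.$$
By Lemma 4.3(b), $m_\delta(u)=1$, and so $b_\delta(u)=c(u)$. Also $v(t)\cap(\beta,\delta]\subseteq Q_\beta\subseteq E_c$. Lemma 4.3(c) now gives
$$b_\delta(t_{\le\delta})=c(t_{\le\delta})=c(t_{\le\beta}).$$
So the pair $c,Z$ works for $b_\delta$. This contradiction proves the claim.

Finally, the diagonal intersection of the sets $Q_\beta$ contains $a$ and is large at $a$. Choose an open $O^*$ inside it with $a\subseteq O^*\subseteq O_2$. ∎

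**Lemma 5.2.** *Let $y\subseteq O^*$ be a stem and let $b\in\mathbb A$. There is an open $O\supseteq y$ such that $b$ has the same value at all clean $t$ with $y\subseteq v(t)\subseteq O$.*

*Proof.* Write $y\setminus\{0\}=\{\delta_1<\dots<\delta_n=\kappa\}$, and put $\delta_0=0$ and $b_n=b$. For $k=n,\dots,1$, use that $\delta_k$ is $\delta_{k-1}$-good to choose $b_{k-1}\in\mathbb A$ and $Z_k\in F_{\delta_k}$ satisfying (4) for $b_k$. We may assume $Z_k\subseteq(\delta_{k-1},\delta_k)$.

By Lemma 2.1(a), choose an open $O$ with $y\subseteq O\subseteq y\cup\bigcup_kZ_k$. Let $t$ be clean with $y\subseteq v(t)\subseteq O$. For each $k\ge1$ we have $\delta_k\in v(t)$ and $v(t)\cap(\delta_{k-1},\delta_k)\subseteq Z_k$. Hence
$$b(t)=b_n(t_{\le\delta_n})=b_{n-1}(t_{\le\delta_{n-1}})=\dots=b_0(t_{\le0})=b_0(a).$$
The last value does not depend on $t$. ∎

## 6. Identifying the subforcing

Let $\mathbb A^*=\{p^*\wedge b:b\in\mathbb A\}$. This is a complete subalgebra of the restriction of $\mathbb B$ to $p^*$. For any stem $y$ and open $O\supseteq y$, put
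$$\iota(y,O)=p^*\wedge[\![y\subseteq\dot J\subseteq O]\!]\in\mathbb A^*.$$
Define
$$Y=\{y:\ y\text{ is a stem, and }\iota(y,O)\ne0\text{ for every open }O\supseteq y\}.$$

**Theorem 6.1.** *The set $Y$ is admissible, and $\iota$ is a dense embedding of $\mathbb P_Y$ into $\mathbb A^*\setminus\{0\}$.*

*Proof.* We begin with three observations.

(I) *If $t\in[p^*]$ is clean, then $\iota(v(t),O)$ has value $1$ at $t$ for every open $O\supseteq v(t)$. In particular $v(t)\in Y$.* This follows from Lemma 4.3(b).

(II) *If $b\in\mathbb A$ and $\iota(y,O)\wedge b\ne0$, there is a clean $t\in[p^*]$ with $y\subseteq v(t)\subseteq O$ and $b(t)=1$.* To see this, take an extension $q$ of $p^*$ forcing both $b$ and $y\subseteq\dot J\subseteq O$. By Lemma 4.2 there is a clean $t\in[q]$, and any such $t$ works.

(III) *If $y\in Y$ and $b\in\mathbb A$, there is an open $O\supseteq y$ with $\iota(y,O)\le b$ or $\iota(y,O)\le\neg b$.* By (II), $y\subseteq v(t)\subseteq t\subseteq O^*$ for some $t$. So we may take $O$ from Lemma 5.2. By (II) again, $\iota(y,O)$ cannot be compatible with both $b$ and $\neg b$.

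On $\mathbb P_Y$, the map $\iota$ takes nonzero values and preserves order.

It also preserves incompatibility. Suppose $\iota(y,O)\wedge\iota(y',O')\ne0$. Apply (II) with $b=[\![y'\subseteq\dot J\subseteq O']\!]$ to get a clean $t\in[p^*]$ with
$$y\cup y'\subseteq v(t)\subseteq O\cap O'.$$
By (I), $(v(t),O\cap O')$ is a common extension of $(y,O)$ and $(y',O')$ in $\mathbb P_Y$.

Its range is dense. Let $b\in\mathbb A$ with $p^*\wedge b\ne0$. By Lemma 4.2, choose a clean $t\in[p^*]$ with $b(t)=1$. Put $y=v(t)\in Y$, and take $O$ from (III). By (I), $\iota(y,O)$ has value $1$ at $t$, so it is not below $\neg b$. Hence $\iota(y,O)\le p^*\wedge b$.

Thus $Y$ is nonempty and $\mathbb A^*$ is the Boolean completion of $\mathbb P_Y$. The Prikry property of $\mathbb P_Y$ now follows from (III), by intersecting $O$ with the open set of the given condition.

Finally, $Y$ is closed. If a stem $y$ is not in $Y$, choose an open $O\supseteq y$ with $\iota(y,O)=0$. Every stem $y'$ with $y\subseteq y'\subseteq O$ has $\iota(y',O)=0$, so $y'\notin Y$. ∎

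**Proof of part (1) of the Main Theorem.** Let $C$ be the generic set of $G\subseteq\mathbb P_X$, and let $N=V[G\cap\mathbb A]$. The condition $p$ in §4 was arbitrary. By density, we may assume that the resulting $p^*$ belongs to $G$.

Let $J=\dot J^G$. Then $J\subseteq C$ by Lemma 4.1. By Theorem 6.1,
$$G'=\{(y,O)\in\mathbb P_Y:\iota(y,O)\in G\}=\{(y,O)\in\mathbb P_Y:y\subseteq J\subseteq O\}$$
is $V$-generic for $\mathbb P_Y$, and
$$V[G']=V[G\cap\mathbb A^*]=V[G\cap\mathbb A]=N.$$

The generic set of $G'$ is contained in $J$. Conversely, let $\alpha\in J$. By density, some $(y,O)\in G'$ has $\iota(y,O)\le j_\alpha$. If $\alpha\notin y$, then $\iota(y,O\setminus\{\alpha\})\le j_\alpha\wedge\neg j_\alpha=0$, contrary to $y\in Y$. So $J$ is the generic set of $G'$. It is therefore a Radin set, and $N=V[J]$ by Lemma 2.2(a). ∎

By part (2), two Radin subsets of $C$ that generate the same intermediate model differ by a finite set. The converse is trivial. This completes the proof of the Main Theorem. Theorem A follows from Example 2.4 and Lemma 2.2(b), after deleting the point $\kappa$.

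**Proof of Corollary B.** Let $J_0$ and $J_1$ be given by Theorem A for $N_0$ and $N_1$. Since $J_0\in N_1$, the set $J_0\setminus J_1$ is finite. Since $N_0\ne N_1$, the set $J_1\setminus J_0$ must then be infinite. Its first $\omega$ elements form a set in $N_1$. By Theorem A(3) for $N_0$, this set is not in $N_0$.

If $K\in V[G]$ were $N$-generic for an atomless $\sigma$-distributive forcing of $N$, then $N\subsetneq N[K]$ would be intermediate models with the same $\omega$-sequences of ordinals. We have just shown that this is impossible. ∎

## 7. Tree Prikry forcing

In this section $\kappa$ is the only non-isolated point, and $F=F_\kappa$. Condition (R) is then automatic.

A *tree with trunk $s$* is a set $T\subseteq[\kappa]^{<\omega}$ of end-extensions of $s$ that contains $s$ and is closed under initial segments extending $s$. For $t\in T$, let $\operatorname{Succ}_T(t)$ be the set of $\alpha$ above $t$ with $t\cup\{\alpha\}\in T$.

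Tree Prikry forcing with measures $\langle W_t\rangle$ consists of the trees satisfying $\operatorname{Succ}_T(t)\in W_t$ for all $t\in T$, ordered by inclusion. It has the Prikry property: every statement is decided by a subtree with the same trunk [B, §4].

**Lemma 7.1.** *Let $T$ be a tree with trunk $s$. Suppose that for every $t\in T$,*
$$W_t=\{Z\subseteq\kappa:Z\cup(\kappa\setminus\operatorname{Succ}_T(t))\in F\}$$
*is a proper ultrafilter, and hence a normal measure. Then $X=\{t\cup\{\kappa\}:t\in T\}$ is admissible. Moreover, $\mathbb P_X$ is equivalent to tree Prikry forcing with $\langle W_t\rangle$ below $T$, and the generic sets agree below $\kappa$.*

*Proof.* To see that $X$ is closed, let $r\in[\kappa]^{<\omega}\setminus T$, and let $\beta<\kappa$ bound $r\cup s$. The set $O=r\cup(\beta,\kappa]$ is open. If $t\in T$ and $r\subseteq t\subseteq O$, then $r=t\cap(\beta+1)$ is an initial segment of $t$ extending $s$. This would put $r$ in $T$.

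The conditions
$$p(t,Z)=(t\cup\{\kappa\},\ t\cup Z\cup\{\kappa\}),\qquad t\in T,\ Z\in F,\ Z\text{ above }t,$$
are dense in $\mathbb P_X$. Send $p(t,Z)$ to the tree
$$T(t,Z)=\{r\in T:r\text{ end-extends }t\text{ and }r\setminus t\subseteq Z\}.$$
This is a tree Prikry condition with trunk $t$. The map preserves order. It preserves incompatibility, because a common node of two such trees gives the stem of a common extension in $\mathbb P_X$.

Let $T'\subseteq T$ be a tree Prikry condition with trunk $t$. Let $Z$ be the set of $\alpha<\kappa$ above $t$ such that
$$\alpha\in\operatorname{Succ}_{T'}(r)\cup(\kappa\setminus\operatorname{Succ}_T(r))\quad\text{for all }r\in T'\text{ with }r\subseteq\alpha.$$
By normality, $Z\in F$. By induction on the length of nodes, $T(t,Z)\subseteq T'$. So the map is a dense embedding whose range contains a direct extension of every condition below $T$. The Prikry property therefore transfers to $\mathbb P_X$. ∎

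**Proof of Theorem C.** Put $F=\bigcap_tU_t$.

We first separate the measures in the standard way, as in [BG2, §2.2]. List the distinct ones as $\langle U^\xi:\xi<\lambda\rangle$, where $\lambda\le\kappa$. For $\eta\ne\xi$, choose a set in $U^\xi\setminus U^\eta$. The diagonal intersection of these sets over $\eta$ is a set $L_\xi\in U^\xi$ that lies in no other $U^\eta$.

For densely many conditions $T$, we have $\operatorname{Succ}_T(t)\subseteq L_\xi$ whenever $t\in T$ and $U_t=U^\xi$. For such $T$, the filter $W_t$ of Lemma 7.1 equals $U_t$. Hence $C\cup\{\kappa\}$ is a Radin set.

Let $N\ne V$ be an intermediate model. By the Main Theorem, $N=V[J]$, where $J\subseteq C\cup\{\kappa\}$ is the generic set for $\mathbb P_Y$ and $Y$ is admissible. The set $J$ is infinite, since $N\ne V$. By density, the generic filter on $\mathbb P_Y$ contains a condition $q=(y,O)$ such that:

* $q$ forces that the generic set is infinite;
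* $O\setminus y$ lies above $y\cap\kappa$;
* $q$ satisfies Lemma 3.1(i).

Then $T^*=\{u\cap\kappa:u\in[q]\}$ is a tree with trunk $y\cap\kappa$. We check the hypothesis of Lemma 7.1 for $T^*$. Fix $t\in T^*$ and put $S=\operatorname{Succ}_{T^*}(t)$.

Suppose $\kappa\setminus S\in F$. Then some $p(t,Z)$ extending $q$ has $Z\cap S=\emptyset$. No extension of this condition has a larger stem, so it forces the generic set to be finite. This contradicts the choice of $q$. Hence $W_t$ is proper.

Given $L\subseteq\kappa$, choose $p(t,Z)$ extending $q$ that decides whether the first generic point above $t$ belongs to $L$. Every $\alpha\in Z\cap S$ can be forced to be that point. So $Z\cap S$ is contained in $L$ or disjoint from $L$. Hence $W_t$ is an ultrafilter.

Since $\kappa\setminus S\notin F$, we have $S\in U_r$ for some $r$. Then $W_t\subseteq U_r$, and so $W_t=U_r$.

The extensions of $q$ in $\mathbb P_Y$ form a dense subset of $\mathbb P_{[q]}$. By Lemma 7.1, $J\cap\kappa$ is tree Prikry generic for $\langle W_t\rangle$, where for $t\notin T^*$ we may take $W_t=U_t$. ∎
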